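\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist{itemsep=1pt,topsep=3pt,leftmargin=*}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\Otil}{\widetilde O}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\mincut}{mincut}

\title{Dynamic All-Pairs Min Cuts on Planar Graphs\\ without Pattern Emulators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Filtser, Goranci, Momeni, Patel, and Probst Gutenberg recently showed that $(1+\eps)$-approximate minimum cuts between all pairs of vertices of a fully dynamic planar graph can be maintained deterministically in $n^{o(1)}$ time per operation, after near-linear preprocessing. We give a short proof of their theorem. It uses no distance emulator and no earlier dynamic graph algorithm, only planar duality, the planar separator theorem, and textbook static algorithms. It yields amortized update time and worst-case query time $(\log n/\eps)^{O(\sqrt{\log n})}$.

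The main step is a cut sparsifier that changes by polylogarithmically many edges when a terminal is added. We obtain it from one recursive decomposition of the dual into disks, in which each separator is grown from the whole boundary of its disk.
\end{abstract}

\section{Introduction}

The minimal cuts of a planar graph are the cycles of its dual. Since the work of Itai and Shiloach~\cite{IS79}, this fact has been the basis of fast algorithms for the planar minimum $s$-$t$ cut problem. In the \emph{fully dynamic all-pairs} version of the problem, a planar graph $G$ is given with an embedding, and two kinds of operations arrive online.
\begin{itemize}
\item \underline{Updates:} Delete an edge, or insert an edge at a given place in the embedding, which must stay planar.
\item \underline{Queries:} Given vertices $s$ and $t$, report the capacity of a minimum $s$-$t$ cut.
\end{itemize}

Exact answers can be maintained in $\Otil(n^{2/3})$ time per operation~\cite{INSW11}.\footnote{We write $\Otil(\cdot)$ for bounds up to factors polylogarithmic in $n$.} Filtser, Goranci, Momeni, Patel, and Probst Gutenberg~\cite{FGMPP26} reduced the time to $n^{o(1)}$ for $(1+\eps)$-approximate answers. Their proof, the only one we know of, builds on three substantial results: a reduction from cuts to \emph{pattern distances} in a modified dual~\cite{KR20,CT25}, the planar distance emulator of Chang, Krauthgamer, and Tan~\cite{CKT22}, and the dynamic version of that emulator~\cite{FGPP24}. It reopens the last two constructions to show that they preserve patterns. This suggests a question.

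\begin{center}
\emph{Can planar minimum cuts be maintained directly, without distance emulators?}
\end{center}

We show that they can, by giving a self-contained proof of the main theorem of~\cite{FGMPP26}.

\begin{theorem}\label{thm:main}
Let $G$ be an undirected planar graph on $n$ vertices that undergoes edge insertions and deletions, with capacities always in $[1,n^c]$ for a constant $c$, and let $0<\eps<1$. There is a deterministic data structure that, given any two vertices $s,t$, returns a value between $\mincut_G(s,t)$ and $(1+\eps)\mincut_G(s,t)$. Its initialization time is $\Otil(n/\eps^{O(1)})$. Its amortized update time and its worst-case query time are
\[
(\log n/\eps)^{O(\sqrt{\log n})},
\]
which is $n^{o(1)}$ for $\eps>1/\operatorname{poly}(\log n)$.
\end{theorem}

For this range of $\eps$ the bound is $2^{O(\sqrt{\log n}\log\log n)}$. The analysis in~\cite{FGMPP26} gives $2^{O(\log^{2/3}n\log\log n)}$.

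\begin{remark}\label{rem:report}
As in~\cite{FGMPP26}, a query can also list the edges of an $s$-$t$ cut of the reported capacity, in additional time linear in their number.
\end{remark}

\paragraph{Our Construction of an Incremental Cut Sparsifier.}
Fix $U\ge2$. Call a capacitated loopless multigraph \emph{admissible} if it is planar, its maximum degree is at most three, its capacities lie in $[1,\infty]$, and its finite capacities sum to at most $U$. Theorem~\ref{thm:main} follows from the next result by a standard multilevel scheme.

\begin{theorem}\label{thm:sparsifier}
Let $R$ be a connected admissible graph on $r$ vertices and let $0<\delta<1$. Suppose that vertices are added one at a time to an initially empty terminal set $T$, and let $F$ be the set of edges of $R$ with both ends in $T$. For some $K=(\log(rU)/\delta)^{O(1)}$, one can deterministically maintain an admissible graph $Q$, initially empty, with the following properties.
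\begin{itemize}
\item \underline{Structure:} Up to capacities, $Q$ arises from a subgraph of $R$ containing $T$ and $F$ by suppressing non-terminal vertices of degree two. The edges of $F$ keep their capacities, and the total finite capacity of $Q$ is at most that of $R$.
\item \underline{Quality:} For every $A\subseteq T$,
\[
\mincut_{R-F}(A,T\setminus A)\le\mincut_{Q-F}(A,T\setminus A)\le(1+\delta)\mincut_{R-F}(A,T\setminus A).
\]
\item \underline{Recourse and Time:} Adding a terminal inserts and deletes at most $K$ edges of $Q$. Initialization and each addition take $(rK)^{O(1)}$ time. Both bounds are worst-case.
\end{itemize}
\end{theorem}

\subsection{Related Works}

\paragraph{Planar Emulators and Cut Sparsifiers.}
Separators made of shortest paths come from Lipton and Tarjan~\cite{LT79}, and their use with portals from Thorup~\cite{Tho04} and Klein~\cite{Kle02}. From Chang, Krauthgamer, and Tan~\cite{CKT22} we take the ideas of spacing portals geometrically from the ends of a path and of paying a small relative error at each depth of a recursion. Overlaying shortest paths to obtain a minor is the method of Krauthgamer, Nguyen, and Zondiner~\cite{KNZ14}. Chang and Conroy~\cite{CC25} construct distance-approximating minors of near-linear size; as in their additive construction, we count intersections only against the paths of ancestor regions. Static $(1+\eps)$-approximate planar cut sparsifiers of near-linear size are due to Chen and Tan~\cite{CT25}, building on Krauthgamer and Rika~\cite{KR20}.

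The exchange of two equivalent excursions in Claim~\ref{clm:strand} also appears in~\cite{FGMPP26}, where it bounds a number of crossings by an exponential in the number of holes. Our marks are similar in spirit to the skeleta of short cycles that Cohen-Addad, Colin de Verdi\`ere, and de Mesmay~\cite{CCM18} use to place portals for multicut.

\paragraph{Dynamic Algorithms from Sparsifiers.}
Section~\ref{sec:dynamic} follows the hierarchy of Chen, Goranci, Henzinger, Peng, and Saranurak~\cite{CGHPS20}, a scheme also used in~\cite{FGPP24,FGMPP26}. Running a polynomial-time construction on small pieces to obtain near-linear time is the bootstrapping of~\cite{CKT22,CC25}. The compressed forest of Section~\ref{sec:recourse} is a standard device in dynamic graph algorithms~\cite{HLT01,JS21}.

\paragraph{General Graphs.}
Without planarity, recent work gives polylogarithmic approximations in the fully dynamic setting~\cite{GHKMZ26}, and $(1+\eps)$-approximations with $\Otil_\eps(n^2)$ total update time in the partially dynamic setting~\cite{GKPZZ26}.

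\section{Technical Overview}

\subsection{Incremental Terminal Cut Sparsifier}

We maintain a subgraph $H$ of the dual of $R$ that has few branch vertices and contains a near-minimum cut for every bipartition of the terminals.

\paragraph{Separators Grown from the Boundary.}
Before any terminal arrives, we split the dual recursively into disks. The separator of a disk consists of an edge and two shortest paths \emph{to the boundary of that disk}. Hence a path that enters the disk and meets a separator path at distance $d$ from its boundary end has length at least $d$, and can afford a detour that is a small fraction of $d$. Each disk stores shortest paths between polylogarithmically many segments of its boundary. The graph $H$ consists of the separators and stored paths in a top part of the recursion tree. This part includes the root-to-leaf path of every terminal. All rerouting therefore takes place in disks without terminals, where it cannot move a terminal across the cut. This is why patterns are not needed.

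\paragraph{Marks.}
Two difficulties remain: a cut may contain a short cycle far from the boundary, and it may cross one separator many times. We handle both by placing logarithmically many \emph{marks} per terminal and descending further in the tree near the marks. Every cycle of a minimum cut is close to a mark, relative to its length. The same holds for every stretch of the cut that visits a separator path three times. So each detour can be charged to a nearby part of the cut.

\subsection{Dynamic All-Pairs $s$-$t$ Min-Cut}

We reduce degrees to three, cut the graph into small pieces, and sparsify each piece. To update an edge, we make its ends terminals and perform the same update in the sparsified graph. The sparsified graph is a topological minor of the current graph. It is therefore planar and of maximum degree three, and we can repeat the construction on it without maintaining its embedding. After $O(\sqrt{\log n})$ levels the graph is small enough for a static algorithm.

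\section{Preliminaries}

\paragraph{Graphs.}
The input graph is simple. As in~\cite{FGMPP26}, it comes with a cyclic order of the edges at each vertex, and an insertion specifies the positions of the new edge in these orders. Arithmetic on capacities takes unit time. Auxiliary graphs may have parallel edges. To \emph{suppress} a vertex of degree two is to replace it and its two edges by one edge. We write $\mincut_G(A,A')$ for the least capacity of a cut with $A$ on one side and $A'$ on the other; it is zero if either set is empty. Paths and cycles are simple.

\paragraph{Duality.}
Let $R$ be a connected graph embedded in the sphere, and let $D$ be its dual. We identify the edges of $R$ with those of $D$, and the vertices of $R$ with the faces of $D$. An edge set is a cut of $R$ exactly when it is an edge-disjoint union of cycles of $D$. The minimal nonempty cuts are the cycles of $D$. For a subgraph $H$ of $D$, the faces of $H$ correspond to the components of $R-E(H)$. If $H$ is connected, each of its faces is an open disk bounded by a closed walk.

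\paragraph{Equivalent Cuts.}
Given terminals $T\subseteq V(R)$, a cut is \emph{separating} if it has terminals on both sides. Two cuts are \emph{equivalent} if they induce the same unordered bipartition of $T$. Equivalently, their symmetric difference, written $\oplus$, is not separating.

\paragraph{Separators.}
We use the separator theorem in the following form.

\begin{theorem}[Lipton and Tarjan~\cite{LT80}]\label{thm:LT}
Given a planar graph on $N$ vertices and a number $r\ge1$, one can find deterministically, in $O(N\log N)$ time, a set of $O(N/\sqrt r)$ vertices whose removal leaves components with at most $r$ vertices each.
\end{theorem}

\section{Incremental Terminal Cut Sparsifier}\label{sec:sparsifier}

This section proves Theorem~\ref{thm:sparsifier}. Sections~\ref{sec:regions} and~\ref{sec:marks} construct the decomposition and the marks. Section~\ref{sec:quality} defines $H$ and proves that it contains near-minimum cuts. Section~\ref{sec:recourse} turns $H$ into $Q$.

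Assume $r\ge2$, embed $R$ in the sphere in any way, and let $D$ be its dual. Unless stated otherwise, vertices, paths, and distances refer to $D$; the terminals are faces of $D$. The \emph{length} of an edge is its capacity if that is finite, and $3U$ otherwise. We write $\len(\cdot)$ for total length and put $\ell=\log(rU)$.

To break ties, add $2^{-j}$ times an infinitesimal to the length of the $j$th edge. This costs a factor polynomial in $r$ in the running time. Distinct edge sets now have distinct lengths. In particular, two shortest paths of the same subgraph intersect in at most one subpath.

\subsection{The Regions}\label{sec:regions}

We build a binary tree of \emph{regions} that does not depend on $T$. Each region $X$ is a face of a connected subgraph of $D$, and thus an open disk. Let $\partial X$ be its boundary, and let $D[X]$ be the subgraph induced by the vertices in $X$. The root is the sphere minus an arbitrary vertex $o$. A region containing only one face of $D$ is a leaf. Since $R$ has no loops, a leaf contains no edge and equals that face.

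\paragraph{Splitting a Region.}
Let $X$ contain at least two faces. Join every vertex in $X$ to $\partial X$ by a shortest path of $D$. Such a path stays in $X$ until its last vertex, its \emph{foot}. These paths form a forest in which every tree has exactly one vertex on $\partial X$. Removing the forest from $X$ leaves a disk without vertices, and each remaining edge in $X$ cuts this disk in two. So the remaining edges, read as edges of $R$, form a spanning tree on the faces in $X$.

This tree has maximum degree at most three. It therefore has an edge $e$ with at most three quarters of the faces on either side. The \emph{legs} of $X$ are the shortest paths from the two ends of $e$ to $\partial X$. They may merge, and either may be a single vertex. The legs and $e$ form the \emph{separator} of $X$. It splits $X$ into two regions, one for each side of $e$ in the spanning tree, and these are the children of $X$. The tree of regions has height $h=O(\log r)$. Note that every leg is a shortest path of the whole graph $D$.

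\paragraph{Sides and Segments.}
The boundary walk of a child of $X$ consists of a subwalk of the boundary walk of $X$, a subpath of each leg, and $e$; some of these parts may be empty. By induction, the boundary walk of any region $Y$ is divided into at most $4h$ \emph{sides}, each a single edge or a subpath of a leg of a proper ancestor of $Y$.

A \emph{corner} of $Y$ is an occurrence of a vertex in its boundary walk. For a corner $p$, let $\lambda(p)$ be the distance along its side to the nearer end of that side. Thus $\lambda(p)=0$ at the ends of sides and $\lambda(p)\ge1$ at their inner corners. Put $\gamma=\delta/(288h)$ and group the corners into \emph{segments} as follows. Each end of a side is a segment by itself. Two inner corners of a side are in the same segment if they have the same nearer end and the same value of $\lfloor\log_{1+\gamma}\lambda\rfloor$. A region has $O(h\ell/\gamma)$ segments. Each segment $\sigma$ is a subpath of a side, and
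\begin{equation}\label{eq:segment}
\len(\sigma)\le\gamma\,\lambda(p)\qquad\text{for every corner $p$ of $\sigma$.}
\end{equation}

\paragraph{Stored Chords.}
A \emph{chord} of $Y$ is a path with at least one edge whose edges and inner vertices lie in $Y$ and whose ends lie on $\partial Y$. We allow the two ends to be the same vertex. Each end of a chord arrives at a definite corner. For every two distinct segments of $Y$ that are joined by a chord, we \emph{store} the shortest such chord. A region has at most $k=O((h\ell/\gamma)^2)$ stored chords. The inner vertices of a stored chord, if any, form a shortest path of $D[Y]$.

\subsection{The Marks}\label{sec:marks}

\begin{lemma}\label{lem:marks}
One can maintain a growing set $M$ of vertices, called \emph{marks}, using $O(\ell)$ new marks and $(r\ell)^{O(1)}$ time per new terminal, such that the following holds. Let $\Gamma$ be a connected subgraph of $D$, and suppose that
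\begin{enumerate}[label=(\alph*)]
\item $\Gamma$ contains two separating cycles that are not equivalent, or
\item $\Gamma$ is a separating cycle and is the shortest of all cuts equivalent to it.
\end{enumerate}
Then every vertex of $\Gamma$ is within distance $2\len(\Gamma)$ of $M$.
\end{lemma}

\begin{proof}
For each power of two $\rho\in[1,2\len(D)]$, keep a maximal family $\mathcal C_\rho$ of vertex-disjoint separating cycles of length at most $\rho$. Call its equivalence classes \emph{chains}. The cycles of a chain are disjoint and split the terminals in the same way, so they are nested. The two \emph{extreme} cycles of the chain bound two disjoint open disks that together contain all terminals. The other cycles lie in the open \emph{annulus} between them, which is empty if the chain has one member. For every chain, mark a vertex on each extreme cycle and a vertex on the shortest cut that has the two disks on opposite sides.

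A separating cycle inside the annulus has the two disks on opposite sides, so it is equivalent to the cycles of the chain. In particular, no annulus meets a cycle of another chain of $\mathcal C_\rho$. If the annuli of two chains intersected, each would thus contain the other, which is impossible. So the annuli of $\mathcal C_\rho$ are pairwise disjoint.

\begin{itemize}
\item \underline{Correctness:}
Choose $\rho$ with $\len(\Gamma)\le\rho<2\len(\Gamma)$. By maximality, $\Gamma$ meets a cycle of $\mathcal C_\rho$. If it meets an extreme cycle, then each of its vertices is within $\len(\Gamma)+\rho/2$ of a mark. Otherwise $\Gamma$, being connected, lies inside an annulus. This rules out~(a). In case~(b), the shortest cut between the two disks is equivalent to $\Gamma$ and no longer than $\Gamma$. It therefore equals $\Gamma$, and $\Gamma$ contains a mark.

\item \underline{Maintenance:}
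With at most one terminal the families are empty. Suppose that $t$ is added to a nonempty set $T$. The old cycles remain separating. An old chain splits only if its annulus contains $t$. This happens to at most one chain of $\mathcal C_\rho$, which splits in two.

By maximality, a cycle that can now be added to $\mathcal C_\rho$ was not separating before, so it separates $t$ from all of $T$. Hence the added cycles form a single new chain. We find them greedily: fix $t_0\in T$, and repeatedly add a shortest $t$-$t_0$ cut avoiding the vertices of $\mathcal C_\rho$, as long as one of length at most $\rho$ exists. Each step is a minimum cut computation in $R$ with some edges forbidden, and it returns a cycle of $D$. In all, at most three new chains, and so at most nine new marks, appear for each $\rho$. \qedhere
\end{itemize}
\end{proof}

In addition, we mark $o$ and the at most three vertices on each terminal face. In particular, both ends of every edge of $F$ are marks.

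\subsection{Approximating the Cuts}\label{sec:quality}

We maintain a growing, ancestor-closed set of \emph{expanded} regions, initially empty. The maximal regions that are not expanded form the \emph{frontier}. To \emph{expose} a face is to expand all proper ancestors of its leaf, from the top down. We apply two rules.
\begin{enumerate}
\item Expose every terminal.
\item For every mark $m$, every region $X$ containing $m$, and every leg $P$ of $X$ with at least one edge, take the vertex of $P$ closest to $m$ and choose one edge of $P$ at that vertex. Expose both faces of this edge.
\end{enumerate}
A mark lies in at most $h$ regions, so a new terminal causes $O(h^2\ell)$ expansions.

Let $B$ consist of $o$ and the separators of the expanded regions. Its faces are the frontier regions. Let $H$ consist of $B$ and the stored chords of all expanded and frontier regions. By the first rule, $F\subseteq E(B)$, and a frontier region that is not a leaf contains no terminal.

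The purpose of the second rule is to make segments short near the marks. For a region $X$ and a vertex $p$, define
\[
g_X(p)=\dist\bigl(p,\;M\cup V(\partial X)\bigr).
\]

\begin{claim}\label{clm:short}
Let $Y$ be a frontier region that is not a leaf. Let $p$ be an inner corner of a side of $Y$ that is a subpath of a leg $P$ of a region $X$. Then $\lambda(p)\le2g_X(p)$.
\end{claim}

\begin{proof}
Since $P$ is a shortest path, it suffices to find a vertex $a$ of $P$ that is not an inner vertex of the side and has $\dist(p,a)\le2g_X(p)$. Let $m$ be a vertex of $M\cup V(\partial X)$ closest to $p$.

If $m\notin X$, let $a$ be the foot of $P$. Then $\dist(p,a)=\dist(p,V(\partial X))\le\dist(p,m)$.

If $m\in X$, then $m$ is a mark. Let $a$ be the vertex of $P$ closest to $m$, so that $\dist(p,a)\le2\dist(p,m)$. By the second rule, some edge of $P$ at $a$ has frontier leaves on both sides. This edge is not on $\partial Y$, so $a$ is not an inner vertex of the side.
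\end{proof}

Now fix a cut $Z$ that is the shortest of all cuts equivalent to it, and write it as an edge-disjoint union of cycles. Each of these cycles is separating and is the shortest of all cuts equivalent to it, since otherwise we could drop or replace it.

For a region $X$, break the cycles at all their vertices in $M\cup V(\partial X)$. A cycle with no such vertex stays whole. The \emph{strands} of $X$ are the resulting parts whose edges lie in $X$, other than the edges of $F$. Each edge of $F$ is a part by itself, so the strands of $X$ partition the edges of $Z\setminus F$ in $X$. A \emph{departure} of a strand $W$ from a leg $P$ is an end, at a vertex of $P$, of an edge of $W$ that is not on $P$.

\begin{claim}\label{clm:strand}
Let $W$ be a strand of $X$ and let $P$ be a leg of $X$. The sum of $g_X$ over the departures of $W$ from $P$ is at most $72\len(W)$.
\end{claim}

\begin{proof}
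Traverse $W$, starting anywhere if it is an unbroken cycle. Let $V_1,\dots,V_q$ be its \emph{visits} to $P$, that is, its maximal subwalks contained in $P$. Each visit accounts for at most two departures.

We have $g_X\le2\len(W)$ everywhere on $W$. Indeed, either $W$ has an end in $M\cup V(\partial X)$, or it is a cycle of $Z$ and Lemma~\ref{lem:marks}(b) applies. This settles the case $q\le2$.

Suppose $q\ge3$. Let $E_j$ be the \emph{excursion} of $W$ between $V_j$ and $V_{j+1}$, and let $P_j$ be the subpath of $P$ with the same ends. Then $C_j=E_j\cup P_j$ is a cycle, and $\len(P_j)<\len(E_j)$. Hence both $Z\oplus C_j$ and $Z\oplus C_j\oplus C_{j+1}$ are shorter than $Z$, so neither is equivalent to $Z$. In other words, every $C_j$ is separating, and $C_j$ is not equivalent to $C_{j+1}$.

For $j\le q-2$, let $W_j$ be the part of $W$ from the start of $V_j$ to the end of $V_{j+2}$. The connected graph $W_j\cup P_j\cup P_{j+1}$ contains $C_j$ and $C_{j+1}$ and has length at most $2\len(W_j)$. By Lemma~\ref{lem:marks}(a), $g_X\le4\len(W_j)$ on $W_j$. So the departures of these three visits contribute at most $24\len(W_j)$. Every visit belongs to some $W_j$, and every edge of $W$ belongs to at most three of them. The claim follows.
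\end{proof}

\begin{lemma}\label{lem:quality}
There is a cut $Z'\subseteq E(H)$ equivalent to $Z$ with $\len(Z'\setminus F)\le(1+\delta)\len(Z\setminus F)$.
\end{lemma}

\begin{proof}
A frontier region that contains an edge is a disk without terminals, so it contains no separating cycle. Thus every cycle of $Z$ meets $B$, and is a concatenation of edges of $B$ and chords of non-leaf frontier regions.

Let $\eta$ be one of these chords, in a region $Y$, from a corner $p$ in a segment $\sigma$ to a corner $p'$ in a segment $\sigma'$. Let $\eta'$ be the walk from $p$ to $p'$ that follows $\sigma$, then the stored chord between $\sigma$ and $\sigma'$, and then $\sigma'$. If $\sigma=\sigma'$, let $\eta'$ just follow $\sigma$. This walk lies in $H$, and by~\eqref{eq:segment},
\[
\len(\eta')\le\len(\eta)+\gamma\lambda(p)+\gamma\lambda(p').
\]
Together, $\eta$ and $\eta'$ form a closed walk in the closed disk obtained by cutting out $Y$ along its boundary walk. Modulo two, this walk is the boundary of a set of faces in $Y$, and none of those is a terminal. So replacing every $\eta$ by $\eta'$ and reducing modulo two gives a cut $Z'\subseteq E(H)$ equivalent to $Z$.

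It remains to sum $\gamma\lambda(p)$ over the ends of the chords $\eta$. If $\lambda(p)>0$, then $p$ is an inner corner of a side lying on a leg $P$ of an ancestor $X$ of $Y$. The edge of $\eta$ at this end lies in $X$ and not in $B$. So this end is a departure of a strand of $X$ from $P$, and it costs at most $2\gamma g_X(p)$ by Claim~\ref{clm:short}. A region has two legs, and the strands of all regions of one depth are edge-disjoint subsets of $Z\setminus F$. By Claim~\ref{clm:strand},
\[
\len(Z')-\len(Z)\le2\gamma\cdot2h\cdot72\len(Z\setminus F)=\delta\len(Z\setminus F).
\]
Finally, equivalent cuts contain the same edges of $F$.
\end{proof}

\subsection{Bounding the Recourse: Proof of Theorem~\ref{thm:sparsifier}}\label{sec:recourse}

We first show that the paths forming $H$ meet each other only a few times.

\begin{claim}\label{clm:cross}
Let $Y\subseteq X$ be regions, let $\alpha$ be a shortest path of $D[X]$, and let $\beta$ be a shortest path of $D[Y]$. Then $\alpha\cap\beta$ consists of at most $2h+1$ subpaths.
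\end{claim}

\begin{proof}
Take the legs of all regions $X'$ with $Y\subsetneq X'\subseteq X$, and remove their feet. These at most $2h$ paths avoid $Y$ and cover all vertices of $\partial Y$ that lie in $X$. Each is a shortest path of $D[X]$, so it meets $\alpha$ in at most one subpath. Deleting their vertices from $\alpha$ leaves at most $2h+1$ subpaths, each inside $Y$ or disjoint from $Y$. Those inside $Y$ are shortest paths of $D[Y]$, so each meets $\beta$ in at most one subpath.
\end{proof}

The natural sparsifier is $R$ with all edges outside $H$ contracted. To keep the degrees and the recourse small, we represent each contracted component by a tree of infinite capacity.

\paragraph{Links.}
Break $H$ at the marks and at all vertices whose degree in $H$ is not two. Call the resulting paths and cycles \emph{links}. All edges of a link border the same faces of $H$, so in $R$ they join the same pair of components of $R-E(H)$. The \emph{representative} of a link is its edge of smallest index. A vertex of $R$ is a \emph{key} if it is a terminal or an end of a representative.

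\paragraph{The Forest.}
For a region $Y$, let $R_Y$ be the following subgraph of $R$. Its vertices are the faces in $Y$. Its edges are the edges in $Y$ that lie on no stored chord of $Y$ or of an ancestor of $Y$. If $Y$ has children $Y_1,Y_2$, then $R_{Y_1}$ and $R_{Y_2}$ are vertex-disjoint subgraphs of $R_Y$. Working bottom-up, we can therefore fix a maximal spanning forest $\tau_Y$ of each $R_Y$ with $\tau_Y\supseteq\tau_{Y_1}\cup\tau_{Y_2}$.

The graph $R-E(H)$ is the disjoint union of the graphs $R_Y$ over the frontier. So the union $\tau$ of the forests $\tau_Y$ over the frontier has one tree for each component of $R-E(H)$. An expansion only deletes edges from $\tau$, one for each new face of $H$.

\paragraph{The Sparsifier.}
Compress $\tau$ by repeatedly deleting non-key vertices of degree at most one and then suppressing non-key vertices of degree two. Give the remaining edges infinite capacity. Add the representative of every link, with the total capacity of that link. The result is $Q$. When a link changes, we regard its edge in $Q$ as deleted and inserted anew.

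\begin{proof}[Proof of Theorem~\ref{thm:sparsifier}]
We check the three properties in turn.
\begin{itemize}
\item \underline{Structure:}
The forest and the representatives are edge-disjoint in $R$, and only non-key vertices are deleted or suppressed. No loop is created. Each edge of $F$ lies in $H$ and has marked ends in $D$, so it is a link by itself. The links are edge-disjoint, so the total finite capacity does not grow. In particular, $Q$ is admissible.

\item \underline{Quality:}
Each terminal forms a component of $R-E(H)$ by itself. A finite cut of $Q-F$ splits no tree of the compressed forest, so it amounts to a choice of side for each component of $R-E(H)$. Hence $\mincut_{Q-F}(A,T\setminus A)$ is the least capacity of $Z\setminus F$ over all cuts $Z\subseteq E(H)$ of $R$ that split $T$ into $A$ and $T\setminus A$. This gives the lower bound.

For the upper bound, assume that $\mincut_{R-F}(A,T\setminus A)$ is finite, and thus at most $U$. Let $Z$ be the shortest cut of $R$ with this bipartition. All such cuts contain the same edges of $F$, so $\len(Z\setminus F)=\mincut_{R-F}(A,T\setminus A)$ up to an infinitesimal. Take $Z'$ from Lemma~\ref{lem:quality}. Since $\len(Z'\setminus F)<3U$, the set $Z'\setminus F$ has no infinite edge. Its capacity therefore equals its length up to an infinitesimal, and the upper bound follows.

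\item \underline{Recourse and Time:}
Expanding $X$ adds $O(k)$ paths to $H$: two legs, one edge, and the stored chords of the two children. Apart from their ends, they lie in $X$. Inside $X$, the old graph $H$ is covered by the $O(hk)$ stored chords of $X$ and its ancestors. Once its ends are removed, each of these old and new paths is empty or is a shortest path of $D[X']$ for some region $X'$. Any two regions are nested or disjoint, so by Claim~\ref{clm:cross} any two of the paths meet in $O(h)$ subpaths.

The expansion can thus be carried out by adding $O(h^2k^2)$ subpaths one at a time, each meeting the current graph at most at its ends. Each such subpath changes $O(1)$ links and creates at most one face. A new mark also changes $O(1)$ links. So a new terminal, with its $O(h^2\ell)$ expansions, causes $O(h^4k^2\ell)$ changes to the links, the keys, and the edges of $\tau$.

Adding or removing a key, or deleting an edge of $\tau$, changes $O(1)$ edges of the compressed forest: at most one compressed path appears or disappears, and at most two vertices become or cease to be suppressed. Hence $K=O(h^4k^2\ell)=(\ell/\delta)^{O(1)}$ suffices. Everything above is computed by polynomially many shortest path, minimum cut, and spanning forest computations, in $(rK)^{O(1)}$ time. \qedhere
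\end{itemize}
\end{proof}

\section{Dynamic All-Pairs $s$-$t$ Min-Cut}\label{sec:dynamic}

We first describe one level of sparsification and then stack the levels. Graphs are stored as edge sets in balanced search trees, so isolated vertices take no space. We use $U=O(n^{c+1})$. Let $K\ge\log n$ be a bound from Theorem~\ref{thm:sparsifier} that is valid for all graphs on $O(n)$ vertices, and put $\kappa=2K+1$.

\subsection{Maintaining One Level}

A \emph{level} maintains a graph $J'$ from a dynamic graph $J$ and a growing set of \emph{pinned} vertices. It has three operations.
\begin{itemize}
\item \underline{Build with parameter $r$:} Let $J$ be admissible with at most $N$ edges. Delete the $O(N/\sqrt r)$ edges incident to the vertices given by Theorem~\ref{thm:LT}. Call the remaining components \emph{pieces}. Start Theorem~\ref{thm:sparsifier} on every piece $R$, writing $Q_R$ and $F_R$ for its $Q$ and $F$. No vertex is pinned yet. Then put the deleted edges back by ordinary updates.
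\item \underline{Pin $v$:} Declare $v$ pinned, and make it a terminal of its piece if it has one.
\item \underline{Update:} To insert or delete an edge of $J$, pin both its ends and then make the change. The pieces themselves are not modified.
\end{itemize}
Let $E_0$ be the set of current edges of $J$ with both ends pinned. All other edges are untouched edges of pieces. Thus
\begin{equation}\label{eq:level}
J=E_0\cup\bigcup_R(R-F_R),\qquad\text{and we define}\qquad J'=E_0\cup\bigcup_R(Q_R-F_R).
\end{equation}

\begin{lemma}\label{lem:level}
Whenever $J$ is admissible, so is $J'$. For pinned vertices $s$ and $t$,
\[
\mincut_J(s,t)\le\mincut_{J'}(s,t)\le(1+\delta)\mincut_J(s,t).
\]
A pin or an update takes $(r\kappa)^{O(1)}$ time and changes at most $\kappa$ edges of $J'$. A build takes $N(r\kappa)^{O(1)}$ time and leaves $J'$ with $O(\kappa N/\sqrt r)$ edges.
\end{lemma}

\begin{proof}
By~\eqref{eq:level} and the structure property, $J'$ arises from a subgraph of $J$ by suppressing unpinned vertices of degree two, and it has no more finite capacity than $J$. It has no loops and no capacity below one. So it is admissible if $J$ is.

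Fix a bipartition of the pinned vertices. The cheapest cut of $J$ extending it consists of a fixed subset of $E_0$ and an independent minimum cut in each $R-F_R$. The same holds in $J'$, with $Q_R-F_R$ in place of $R-F_R$. Apply the quality property to every piece, and minimize over the bipartitions that separate $s$ from $t$.

The remaining bounds follow from Theorems~\ref{thm:sparsifier} and~\ref{thm:LT}, since during a build $J'$ has no edges until the deleted edges are put back.
\end{proof}

\subsection{Sparsifier Hierarchy: Proof of Theorem~\ref{thm:main}}

\paragraph{Initialization.}
Replace each vertex of $G$ by one copy for each incident edge. If there are at least two copies, join them by a cycle of infinite-capacity edges, in the order given by the embedding. The resulting graph $G_0$ is admissible, it always has at most $N_0=O(n)$ edges, and its finite cuts are the cuts of $G$. An update of $G$ changes $O(1)$ edges of $G_0$. This is the only use of the embedding of $G$.

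Define $N_{i+1}=N_i/2^{i+1}$, and let $L$ be the last index with $N_L\ge1$. Then $L=O(\sqrt{\log n})$ and $N_L<2^{L+1}$. Put $\delta=\eps/(2L)$, so that $\kappa=(\log n/\eps)^{O(1)}$.

For $i=0,\dots,L-1$, build level $i$ on $J=G_i$ with parameter $r_i=(C\kappa2^i)^2$, and let $G_{i+1}$ be its graph $J'$. We keep the invariant that, between operations, $G_i$ has at most $N_i$ edges. By Lemma~\ref{lem:level}, we can choose the constant $C$ so that a build leaves $G_{i+1}$ with at most $N_{i+1}/2$ edges.

\paragraph{Handling the Updates.}
For $i=0,\dots,L-1$ in turn, pass the changes of $G_i$ to level $i$ and collect the resulting changes of $G_{i+1}$. If $G_{i+1}$ now has more than $N_{i+1}$ edges, build levels $i,\dots,L-1$ anew and stop.

\paragraph{Answering the Queries.}
If $s$ or $t$ is isolated in $G$, return zero. Otherwise identify each with one of its copies in $G_0$. For $i=0,\dots,L-1$ in turn, pass the changes of $G_i$ to level $i$ and pin $s$ and $t$ there, without rebuilding anything. Compute $\mincut_{G_L}(s,t)$ by any deterministic polynomial-time algorithm. Undo all changes made by the query, and return this value.

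\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:level}, each $G_i$ is admissible once the earlier levels have processed their changes, so every build is valid. We verify the four guarantees.
\begin{itemize}
\item \underline{Approximation Quality:}
During a query, $s$ and $t$ are pinned at all levels. So the answer is at least $\mincut_G(s,t)$, and exceeds it by a factor of at most $(1+\delta)^L\le e^{\eps/2}\le1+\eps$.

\item \underline{Initialization Time:}
For an absolute constant $b$, building level $i$ takes $O(N_i(2^i\kappa)^b)$ time. The total is
\[
O\Bigl(N_0\,\kappa^b\sum_{i\ge0}2^{\,bi-i(i+1)/2}\Bigr)=O(n\kappa^b)=\Otil(n/\eps^{O(1)}).
\]

\item \underline{Update Time:}
One update of $G$ passes $O(\kappa^i)$ changes to level $i$, each processed in $(2^L\kappa)^{O(1)}$ time. Building levels $i,\dots,L-1$ takes $O(N_i(2^L\kappa)^b)$ time. Level $i$ triggers this only after receiving at least $N_{i+1}/(2\kappa)$ changes since its last build. As $N_i/N_{i+1}\le2^L$, it suffices to charge $(2^L\kappa)^{O(1)}$ to each of those changes. The amortized update time is thus $\kappa^{O(L)}=(\log n/\eps)^{O(\sqrt{\log n})}$.

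\item \underline{Query Time:}
If a query changes $u_i$ edges of $G_i$, then $u_0=0$ and $u_{i+1}\le\kappa(u_i+2)$. So the query makes $\kappa^{O(L)}$ changes in all, and $G_L$ has at most $N_L+u_L=\kappa^{O(L)}$ edges. Making the changes, computing the cut, and undoing the changes take $\kappa^{O(L)}$ time in the worst case. \qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Remark~\ref{rem:report}]
A finite edge of $G_{i+1}$ stands for a set of edges of $G_i$, namely a link or the edge itself. Substituting these sets turns a finite $s$-$t$ cut of $G_{i+1}$ into an $s$-$t$ cut of $G_i$ of the same capacity. When a finite edge is created, we give it a pointer to a rooted tree whose leaves are the edges of $G$ it stands for. If its set has one element, we reuse that element's tree. Otherwise we create a root whose children are the trees of the elements. This fits within the time bounds above. Every inner node has at least two children, so the trees of the cut found in $G_L$ can be traversed in time linear in the output.
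\end{proof}

\begin{thebibliography}{FGMPP26}
\small

\bibitem[CC25]{CC25}
H.-C. Chang and J. Conroy.
\emph{Distance approximating minors for planar and minor-free graphs}.
arXiv:2509.17226, 2025.

\bibitem[CCM18]{CCM18}
V. Cohen-Addad, \'E. Colin de Verdi\`ere, and A. de Mesmay.
\emph{A near-linear approximation scheme for multicuts of embedded graphs with a fixed number of terminals}.
In SODA, 2018. arXiv:1611.02966.

\bibitem[CGHPS20]{CGHPS20}
L. Chen, G. Goranci, M. Henzinger, R. Peng, and T. Saranurak.
\emph{Fast dynamic cuts, distances and effective resistances via vertex sparsifiers}.
In FOCS, 2020. arXiv:2005.02368.

\bibitem[CKT22]{CKT22}
H.-C. Chang, R. Krauthgamer, and Z. Tan.
\emph{Almost-linear $\eps$-emulators for planar graphs}.
In STOC, 2022.

\bibitem[CT25]{CT25}
Y. Chen and Z. Tan.
\emph{Cut-preserving vertex sparsifiers for planar and quasi-bipartite graphs}.
In ICALP, 2025. arXiv:2407.10852.

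\bibitem[FGMPP26]{FGMPP26}
A. Filtser, G. Goranci, A. Momeni, N. Patel, and M. Probst Gutenberg.
\emph{Fully dynamic all-pairs min cuts on planar graphs via planar pattern emulators}.
arXiv:2610.38730, 2026.

\bibitem[FGPP24]{FGPP24}
A. Filtser, G. Goranci, N. Patel, and M. Probst Gutenberg.
\emph{Near-optimal $(1+\eps)$-approximate fully-dynamic all-pairs shortest paths in planar graphs}.
In FOCS, 2024.

\bibitem[GHKMZ26]{GHKMZ26}
G. Goranci, M. Henzinger, P. Kiss, A. Momeni, and G. Z\"ocklein.
\emph{Dynamic hierarchical $j$-tree decomposition and its applications}.
arXiv:2601.09139, 2026.

\bibitem[GKPZZ26]{GKPZZ26}
G. Goranci, R. Kyng, M. Probst Gutenberg, Y. Zhao, and G. Z\"ocklein.
\emph{Partially-dynamic all-pairs maxflow and effective resistance via stable sparsifiers}.
arXiv:2608.26037, 2026.

\bibitem[HLT01]{HLT01}
J. Holm, K. de Lichtenberg, and M. Thorup.
\emph{Poly-logarithmic deterministic fully-dynamic algorithms for connectivity, minimum spanning tree, 2-edge, and biconnectivity}.
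J. ACM 48(4), 2001.

\bibitem[INSW11]{INSW11}
G. F. Italiano, Y. Nussbaum, P. Sankowski, and C. Wulff-Nilsen.
\emph{Improved algorithms for min cut and max flow in undirected planar graphs}.
In STOC, 2011.

\bibitem[IS79]{IS79}
A. Itai and Y. Shiloach.
\emph{Maximum flow in planar networks}.
SIAM J. Comput. 8(2), 1979.

\bibitem[JS21]{JS21}
W. Jin and X. Sun.
\emph{Fully dynamic $s$-$t$ edge connectivity in subpolynomial time}.
In FOCS, 2021. arXiv:2004.07650.

\bibitem[Kle02]{Kle02}
P. N. Klein.
\emph{Preprocessing an undirected planar network to enable fast approximate distance queries}.
In SODA, 2002.

\bibitem[KNZ14]{KNZ14}
R. Krauthgamer, H. L. Nguyen, and T. Zondiner.
\emph{Preserving terminal distances using minors}.
SIAM J. Discrete Math. 28(1), 2014.

\bibitem[KR20]{KR20}
R. Krauthgamer and I. Rika.
\emph{Refined vertex sparsifiers of planar graphs}.
SIAM J. Discrete Math. 34(1), 2020.

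\bibitem[LT79]{LT79}
R. J. Lipton and R. E. Tarjan.
\emph{A separator theorem for planar graphs}.
SIAM J. Appl. Math. 36(2), 1979.

\bibitem[LT80]{LT80}
R. J. Lipton and R. E. Tarjan.
\emph{Applications of a planar separator theorem}.
SIAM J. Comput. 9(3), 1980.

\bibitem[Tho04]{Tho04}
M. Thorup.
\emph{Compact oracles for reachability and approximate distances in planar digraphs}.
J. ACM 51(6), 2004.

\end{thebibliography}

\end{document}
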